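\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\herbrand}{\mathcal{H}}
\newcommand{\conc}{\mathit{conc}}
\newcommand{\head}{\mathit{head}}
\newcommand{\Args}{\mathit{Args}_P}
\newcommand{\WFM}{\mathit{WFM}}
\newcommand{\naf}{\mathit{not}~}
\newcommand{\na}[1]{\mathsf{#1}}

\title{A Short Proof of the Equivalence of an Argumentation Semantics
and the Paraconsistent Well-founded Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An extended logic program can be given a meaning through a dispute in
  which the opponent undercuts arguments and the proponent replies with
  undercuts or rebuts. Schweimeier and Schroeder proved that the outcome is
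  WFSX$_p$, the paraconsistent well-founded semantics with explicit negation.
  We give a simpler, self-contained proof of their theorem, for all programs,
  including infinite and contradictory ones. We show that the operators
  defining the two semantics are the two composites of a single pair of maps.
  Their least fixpoints can then be compared directly, without transfinite
  induction. The same maps give a bijection between all fixpoints of the two
  operators.
\end{abstract}

\tableofcontents

\section{Introduction}

Argumentation explains non-monotonic inference in terms of conflicts between
proofs: a conclusion is accepted when some proof of it can be defended against
every objection~\cite{Dun95,BDKT97}. For normal logic programs the only
objection is an \emph{undercut}, which derives a literal that the proof assumed
to be false. The least fixpoint semantics of this kind agrees with the
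well-founded semantics~\cite{Dun95,BDKT97}.

Explicit negation adds a second objection, the \emph{rebut}, which derives the
opposite of a conclusion~\cite{Dun93,PS97}. One must now decide which
objections each party may raise. Schweimeier and Schroeder~\cite{SS05}
classified the resulting semantics. Their main theorem identifies one of them,
in which only the proponent may rebut, with the paraconsistent well-founded
semantics WFSX$_p$~\cite{ADP95,Dam96}. They prove it from a four-part lemma,
established by four inductions, followed by a transfinite induction which
matches the approximations of the two semantics.

Our contribution is a simpler proof of this theorem. We define a map $c$ from
sets of arguments to sets of literals, and a map $g$ in the other direction,
such that $g \circ c$ is the operator of the argumentation semantics and
$c \circ g$ is the operator of WFSX$_p$. Each map therefore sends fixpoints to
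fixpoints, and two inclusions finish the comparison. The factorisation rests on
one lemma, which treats both kinds of objection at once. The only outside
result we use is the Knaster--Tarski theorem~\cite{Tar55}, which is already
needed to define the two semantics.

Section~\ref{sec:elp} fixes the terminology for arguments.
Section~\ref{sec:wfsxarg} defines WFSX$_p$ and contains the complete proof.
Section~\ref{sec:related} compares it with earlier proofs and credits the ideas
on which it draws.

\section{Extended Logic Programming and Argumentation}
\label{sec:elp}

The notions in this section are those of~\cite{SS05}, except for
Definition~\ref{def:sets}, which is an auxiliary device.

\subsection{Arguments}

\begin{definition}
  The \emph{objective literals} are the atoms $p$ and their explicit negations
  $\neg p$, with $\neg\neg p = p$. An \emph{extended logic program} is a finite
  or infinite set of rules
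  \[ L_0 \gets L_1,\dots,L_m,\ \naf L_{m+1},\dots,\naf L_{m+n}
     \qquad (m,n \ge 0), \]
  with objective literals $L_i$. The \emph{head} of this rule is $L_0$, the
  literals on the right form its \emph{body}, and the expressions $\naf L_i$
  are \emph{default literals}.
\end{definition}

Throughout, $P$ is a fixed program, identified with the set of its ground
instances, and $\herbrand(P)$ is the set of its objective literals.

\begin{definition}
  An \emph{argument} is a finite sequence $A$ of rules of $P$ in which each
  objective body literal of a rule is the head of a later rule. The heads
  occurring in $A$ are its \emph{conclusions}, and the default literals are its
  \emph{assumptions}. If $L$ is a conclusion, $A$ is an \emph{argument for
  $L$}. It is \emph{minimal for $L$} if, in addition, no proper subsequence is
  an argument for $L$. The arguments that are minimal for some literal are
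  called \emph{minimal}, and form the set $\Args$.
\end{definition}

For $S \subseteq \Args$, we write $c(S)$ for the set of all conclusions of
members of $S$. The map $c$ is monotone.

\subsection{Notions of attack}

\begin{definition}
  An argument $B$ \emph{undercuts} an argument $A$ if $B$ has a conclusion $L$
  with $\naf L$ an assumption of $A$. It \emph{rebuts} $A$ if it has a
  conclusion $L$ with $\neg L$ a conclusion of $A$. It \emph{attacks} $A$ if it
  does either. The relations of undercut and attack on $\Args$ are denoted by
  $\na{u}$ and $\na{a}$.
\end{definition}

An attack involves just one conclusion of the attacker and one rule of its
target. We may therefore let literals attack rules.

\begin{definition}
  \label{def:sets}
  A set $I$ of objective literals \emph{undercuts} a rule $r$ if the body of
  $r$ contains $\naf L$ for some $L \in I$. It \emph{attacks} $r$ if it
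  undercuts $r$ or contains $\neg\head(r)$. It undercuts (attacks) an argument
  if it undercuts (attacks) one of its rules.
\end{definition}

Directly from the definitions, for $S \subseteq \Args$ and any argument $A$,
\begin{equation}
  \label{eq:sets}
  \text{some member of $S$ undercuts (attacks) $A$}
  \iff \text{$c(S)$ undercuts (attacks) $A$.}
\end{equation}

\subsection{Acceptability and justified arguments}

\begin{definition}
  Let $x,y \in \{\na{u},\na{a}\}$ and $S \subseteq \Args$. An argument
  $A \in \Args$ is \emph{$x/y$-acceptable} with respect to $S$ if, whenever
  $(B,A) \in x$, there is $C \in S$ with $(C,B) \in y$. These arguments form
  the set $F_{x/y}(S)$. The operator $F_{x/y}$ is monotone, and so has a least
  fixpoint $J_{x/y}$. Members of $J_{x/y}$ are \emph{justified}, and arguments
  attacked by a member of $J_{x/y}$ are \emph{overruled}.
\end{definition}

\section{Argumentation Semantics and WFSX}
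\label{sec:wfsxarg}

We first state the definition of WFSX$_p$, in the form used
in~\cite{ADP95,SS05}, and then prove that it agrees with $J_{\na{u}/\na{a}}$.

\subsection{Well-founded semantics with explicit negation}

A set of objective literals is \emph{closed} under a rule if it contains the
head whenever it contains all objective literals of the body. Default literals
play no part in this condition, and a closed set may contain both $p$ and
$\neg p$.

\begin{definition}
  Let $I$ be a set of objective literals. The \emph{reduct} of $P$ by $I$ is
  obtained by deleting every rule that has a body literal $\naf L$ with
  $L \in I$, and erasing the default literals from the other rules. Its least
  model, that is, the least set closed under its rules, is denoted by
  $\Gamma I$. The \emph{semi-normal} program $P_s$ arises from $P$ by adding
  $\naf\neg\head(r)$ to the body of each rule $r$, and $\Gamma_s I$ is the
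  least model of the reduct of $P_s$ by $I$.
\end{definition}

Enlarging $I$ deletes more rules, so $\Gamma$ and $\Gamma_s$ reverse
inclusions. Hence $\Gamma\Gamma_s$ is monotone and has a least fixpoint.

\begin{definition}
  With $T$ the least fixpoint of $\Gamma\Gamma_s$, the \emph{paraconsistent
  well-founded model} of $P$ is
  \[ \WFM_p(P) = T \cup \{\naf L \mid L \in \herbrand(P) - \Gamma_s T\}. \]
\end{definition}

\subsection{Equivalence of argumentation semantics and WFSX$_p$}

The reducts of $P$ and $P_s$ discard the undercut rules and the attacked rules,
respectively. The following lemma lifts this observation from rules to
arguments.

\begin{lemma}
  \label{lem:reduct}
  For every set $I$ of objective literals,
  \begin{enumerate}
  \item $\Gamma I = c(\{A \in \Args \mid I \text{ does not undercut } A\})$;
  \item $\Gamma_s I = c(\{A \in \Args \mid I \text{ does not attack } A\})$.
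  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $R$ be the set of rules of $P$ that $I$ does not undercut (for~1) or does
  not attack (for~2). Call an argument, minimal or not, an
  \emph{$R$-argument} if all its rules lie in $R$. In both cases the left side
  is the least set $M$ closed under $R$, and the right side is the set of
  conclusions of minimal $R$-arguments.

  Reading an $R$-argument from its last rule to its first, closure puts each
  head in $M$. Conversely, the conclusions of all $R$-arguments form a set
  closed under $R$: a rule $r \in R$, followed by $R$-arguments for its
  objective body literals, is an $R$-argument for $\head(r)$. So every
  $L \in M$ has an $R$-argument, and a shortest one is minimal for $L$.
\end{proof}

To state the theorem, we read default literals off a set of arguments as
in~\cite{SS05}.

\begin{definition}
  For $S \subseteq \Args$, the set $\conc(S)$ consists of $c(S)$ together with
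  all $\naf L$, $L \in \herbrand(P)$, such that each argument for $L$ in
  $\Args$ is attacked by a member of $S$.\footnote{It makes no difference
  whether one quantifies over all arguments for $L$, those in $\Args$, or those
  minimal for $L$. Every argument for $L$ has a subsequence that is minimal for
  $L$, and an attack on the subsequence is an attack on the whole.}
\end{definition}

\begin{theorem}[{Schweimeier and Schroeder~\cite[Theorem~16]{SS05}}]
  \label{thm:main}
  Every extended logic program $P$ satisfies
  $\WFM_p(P) = \conc(J_{\na{u}/\na{a}})$.
\end{theorem}

\begin{proof}
  Write $F = F_{\na{u}/\na{a}}$ and $J = J_{\na{u}/\na{a}}$, and put
  \begin{align*}
    g(I) &= \{A \in \Args \mid \Gamma_s I \text{ does not undercut } A\},\\
    N(S) &= \{B \in \Args \mid \text{no member of $S$ attacks } B\}.
  \end{align*}
  By Lemma~\ref{lem:reduct}(2) and~\eqref{eq:sets},
  \begin{equation}
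    \label{eq:N}
    c(N(S)) = \Gamma_s\, c(S).
  \end{equation}
  Now $A \in F(S)$ means that no member of $N(S)$ undercuts $A$. By
  \eqref{eq:sets} and~\eqref{eq:N}, this says that $\Gamma_s\, c(S)$ does not
  undercut $A$. Together with Lemma~\ref{lem:reduct}(1), applied to the set
  $\Gamma_s I$, we obtain
  \begin{equation}
    \label{eq:factor}
    F = g \circ c \qquad\text{and}\qquad \Gamma\Gamma_s = c \circ g.
  \end{equation}

  \emph{Objective literals.} From $g(c(J)) = J$ we see that $c(J)$ is a
  fixpoint of $c \circ g$, so $T \subseteq c(J)$. From $c(g(T)) = T$ we see
  that $g(T)$ is a fixpoint of $g \circ c$, so $J \subseteq g(T)$ and
  $c(J) \subseteq c(g(T)) = T$. Thus $T = c(J)$.

  \emph{Default literals.} By~\eqref{eq:N}, $\Gamma_s T = c(N(J))$. Hence
  $L \notin \Gamma_s T$ iff $N(J)$ contains no argument for $L$, that is, iff
  each argument for $L$ in $\Args$ is attacked by a member of $J$.
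\end{proof}

For a non-contradictory program, $\WFM_p(P)$ is by definition the well-founded
model with explicit negation, so that case is included. The proof also recovers
the justified arguments from the model.

\begin{corollary}
  An argument in $\Args$ is $\na{u}/\na{a}$-justified iff all its assumptions
  belong to $\WFM_p(P)$.
\end{corollary}

\begin{proof}
  We have $J = g(c(J)) = g(T)$.
\end{proof}

\begin{example}
  The contradictory program $\{q \gets \naf p;\ p;\ \neg p\}$ from~\cite{SS05}
  has three minimal arguments, one for each rule. Since
  $\Gamma_s\emptyset = \{p,\neg p,q\}$, applying $g$ and $c$ in turn gives
  \[ \emptyset \overset{g}{\longmapsto} \{[p],[\neg p]\}
     \overset{c}{\longmapsto} \{p,\neg p\}
     \overset{g}{\longmapsto} \Args
     \overset{c}{\longmapsto} \{p,\neg p,q\}, \]
  where the third step holds because $\{p,\neg p\}$ attacks every rule. Thus
  $J = \Args$ and $T = \{p,\neg p,q\}$. Every argument is also overruled, in
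  agreement with $\Gamma_s T = \emptyset$.
\end{example}

The proof in~\cite{SS05} shows in passing that the two semantics agree on
objective literals at each stage of their construction. Although we did not
need this fact, it follows from~\eqref{eq:factor}, as does a correspondence
between all fixpoints. Put $\Gamma_{\na{u}} = \Gamma$ and
$\Gamma_{\na{a}} = \Gamma_s$. For a monotone operator $\Phi$, let
$\Phi^0 = \emptyset$, $\Phi^{\alpha+1} = \Phi(\Phi^\alpha)$, and
$\Phi^\lambda = \bigcup_{\alpha<\lambda}\Phi^\alpha$ for limit ordinals
$\lambda$.

\begin{theorem}
  \label{thm:all}
  Let $x,y \in \{\na{u},\na{a}\}$. Then $c$ is an order isomorphism from the
  fixpoints of $F_{x/y}$ onto those of $\Gamma_x\Gamma_y$, and
  $c(F_{x/y}^\alpha) = (\Gamma_x\Gamma_y)^\alpha$ for every ordinal $\alpha$.
\end{theorem}

\begin{proof}
  See Appendix~\ref{appendix}.
\end{proof}

\section{Related Work}
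\label{sec:related}

The closest work is that of Schweimeier and Schroeder. The proofs of
Theorem~\ref{thm:main} known to us are the one in~\cite{SS05} and its
conference predecessor~\cite{SS02}, which follow the same plan. Their Lemma~15
relates arguments to $\Gamma$ and $\Gamma_s$ by inductions on derivations and
on arguments, one for each operator and each direction.
Lemma~\ref{lem:reduct} is a reformulation of it. Because we regard attacks as
deleting rules, the two operators need only one proof, whose sole induction is
the backward reading of a finite sequence. That proof also accounts for the
restriction to minimal arguments. The successor step of their transfinite
induction, a chain of nine equivalences, amounts to the identity
$c \circ F = \Gamma\Gamma_s \circ c$. Splitting this identity into the two
factorisations~\eqref{eq:factor} is what lets us dispense with the
approximating sequences. The correspondence of least fixpoints for the other
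three choices of $x/y$ is stated without proof in their Remark~3.

The general ideas we use are classical. Behind Lemma~\ref{lem:reduct} is the
fact that the least model of a definite program consists of its derivable
atoms~\cite{vEK76}. Dung~\cite{Dun95} observed that the acceptability operator
is the square of the operator returning the unattacked arguments, and our use
of $N$ adapts this to two notions of attack. The analogous description of the
well-founded semantics is Van Gelder's alternating fixpoint~\cite{VG93}. The
two inclusions giving $T = c(J)$ are the usual proof of the \emph{rolling rule}
of fixpoint calculus~\cite{Bac02}.

For normal programs, Wu, Caminada and Gabbay~\cite{WCG09} and Caminada et
al.~\cite{CSAD15} relate complete labellings of arguments to three-valued
stable models by translations in both directions. These are counterparts of
$c$ and $g$ in a setting without rebuts. Strass~\cite{Str13} compares
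argumentation and logic programming through approximation fixpoint theory. That
theory has recently been applied to assumption-based
argumentation~\cite{ASW26} and to paraconsistent semantics of extended fuzzy
programs, including Sakama's well-founded semantics~\cite{KSHS26}. Our proof
uses neither labellings nor approximators.

\section{Conclusion and Further Work}

We have reproved the equivalence of $\na{u}/\na{a}$-justifiability and WFSX$_p$
in its full generality. The proof has two steps.
\begin{itemize}
\item First, $\Gamma$ and $\Gamma_s$ return the conclusions of the arguments
  that survive undercuts and attacks, respectively.
\item Second, as a consequence, the two semantics are the least fixpoints of
  $g \circ c$ and $c \circ g$, and $c$ carries the former to the latter.
\end{itemize}
The method relies on~\eqref{eq:sets}: only the conclusions of an attacker
matter. The notions of defeat, strong attack and strong undercut in~\cite{SS05}
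also depend on the attacker's assumptions. It would be interesting to find
similar factorisations for the remaining semantics of that hierarchy.

\appendix

\section{Proof of Theorem~\ref{thm:all}}
\label{appendix}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main}.

\begin{proof}
  Read ``$\na{u}$-attack'' as undercut and ``$\na{a}$-attack'' as attack, and
  put
  \[ g(I) = \{A \in \Args \mid \Gamma_y I \text{ does not $x$-attack } A\}. \]
  Lemma~\ref{lem:reduct} gives $c \circ g = \Gamma_x\Gamma_y$. By the same
  lemma and~\eqref{eq:sets}, the arguments in $\Args$ not $y$-attacked by any
  member of $S$ have $\Gamma_y\, c(S)$ as their set of conclusions. Since
  $A \in F_{x/y}(S)$ iff none of them $x$-attacks $A$, \eqref{eq:sets} gives
  $g \circ c = F_{x/y}$.

  Hence $c$ and $g$ map the fixpoints of either operator to fixpoints of the
  other, and are mutually inverse there. Both maps are monotone, $g$ because
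  $\Gamma_y$ reverses inclusions. This proves the first claim.

  The second claim follows by induction on $\alpha$. At successor ordinals, use
  $c \circ F_{x/y} = c \circ g \circ c = \Gamma_x\Gamma_y \circ c$. At zero and
  at limit ordinals, use the fact that $c$ preserves arbitrary unions,
  including the empty one.
\end{proof}

\end{document}
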